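\documentclass{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\def\hH{\hat{H}}
\def\hrho{\hat{\rho}}
\newcommand{\Tr}[1]{\mathrm{Tr}\left[#1\right]}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Heat capacity at all physical temperatures and the critical number of independent harmonic oscillators in the Tsallis statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ independent quantum harmonic oscillators with arbitrary frequencies in the Tsallis statistics with escort average, at all physical temperatures $T$ and on both sides of $q=1$.
For $q>1$ we prove, for any discrete spectrum with finite partition function, that the heat capacity $C_q$ has no more peaks than the Boltzmann-Gibbs heat capacity $C_1$ and crosses no level more often.
For the oscillators, $C_q$ therefore increases strictly from $0$ to $N$.
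It satisfies $C_1(\theta T)<C_q(T)<N$ with $\theta^2=[1-N(q-1)]/[q-N(q-1)]$, and $\theta$ is optimal for every set of frequencies.
The high-temperature approximations of the energy and the entropies are thereby replaced by two-sided bounds valid at every temperature.
For $q<1$ the partition function is always finite, but we find a different restriction on $N$.
The smallest number of oscillators for which the self-consistent equation can have several solutions is asymptotic to $(8\pi^2)^{-1}\exp[(27\pi^2/(2(1-q)))^{1/3}]$ as $q\to1$.
Above this number, identical oscillators have a branch of negative heat capacity.
\end{abstract}

\section{Introduction}

The Tsallis statistics is a one-parameter extension of the Boltzmann-Gibbs statistics \cite{TsallisBook}.
With the escort average \cite{TMP}, the distribution has a power-like tail when the entropic parameter $q$ exceeds one, and it has a cut-off when $q$ is less than one.
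In both cases the distribution contains the energy, which must be found from a self-consistent equation.

The size of the system and the parameter $q$ cannot always be chosen independently.
For $q>1$, convergence limits the number of particles of the classical gas \cite{Abe}.
For $q<1$ the cut-off removes the divergence, but the energy can become multivalued.
Lima and Penna \cite{Lima} studied such loops numerically for an equally spaced spectrum, as functions of the Lagrange temperature, and found none for $q\ge0.56$.
The equation for one oscillator at fixed physical temperature was treated in Ref.~\cite{Martinez}.

Systems of many oscillators have also been studied.
Classical oscillators obey the Dulong-Petit law \cite{Hasegawa}.
Ishihara \cite{Ishihara2021} wrote the self-consistent equation for $N$ quantum oscillators with the Barnes zeta function and found the restriction $N<1/(q-1)$ for $q>1$.
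He obtained the energy and the entropies at high physical temperature (see also Ref.~\cite{Ishihara2022}).
He later solved the equation numerically for equal frequencies, and observed that the heat capacity resembles the Boltzmann-Gibbs one \cite{Ishihara2024,Ishihara2025}.
Relativistic oscillators were recently treated numerically in Ref.~\cite{Boumali}.

These studies leave two questions.
The first is whether the shape of the Boltzmann-Gibbs heat capacity survives for all frequencies and all admissible $q>1$, and how large the error of the high-temperature formulas can be.
The second is how many oscillators can be described by a single-valued energy when $q<1$.

In this paper we answer the first question completely and the second asymptotically as $q\to1$.
Section~\ref{sec:review} fixes the definitions.
In Sec.~\ref{sec:osc} we derive the comparison of heat capacities, Eqs.~\eqref{eq:shape} and \eqref{eq:height}, the bounds for the oscillators, Eqs.~\eqref{eq:Cbound} and \eqref{eq:USbound}, and the critical number, Eq.~\eqref{eq:Nc}.
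Section~\ref{sec:conclusion} contains the conclusions.
Two auxiliary results are proved in the appendices.

\section{Short review of the Tsallis statistics}
\label{sec:review}

We set the Boltzmann constant to one.
The Tsallis and R\'enyi entropies of a density operator $\hrho$ are
\begin{align}
 S_q^{(T)}=\frac{1-c_q}{q-1},\qquad S_q^{(R)}=\frac{\ln c_q}{1-q},\qquad c_q=\Tr{\hrho^q},
\end{align}
and the energy is the escort average
\begin{align}
 U=\Tr{\hrho^q\hH}/c_q .
 \label{eq:escort}
\end{align}
The extremum of the entropy under this constraint is \cite{TMP}
\begin{align}
 \hrho=\frac1Z\left[1-(1-q)\frac{\hH-U}{T}\right]_+^{\frac1{1-q}},
 \label{eq:rho}
\end{align}
where $Z$ is the normalization and $[x]_+=\max(x,0)$.
For $q>1$ the bracket is required to be positive on the whole spectrum.
Throughout the paper $T$ is the physical temperature, that is, $c_q$ divided by the Lagrange multiplier of the energy.

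Equations \eqref{eq:escort} and \eqref{eq:rho} form the self-consistent equation for $U$ at given $T$.
A solution satisfies $c_q=Z^{1-q}$, and hence $S_q^{(R)}=\ln Z$.
The heat capacity is $C_q=dU/dT$.
We write $U_1(T)$ and $C_1(T)$ for the Boltzmann-Gibbs energy and heat capacity of the same Hamiltonian.

\section{Independent harmonic oscillators at all physical temperatures}
\label{sec:osc}

The Hamiltonian of the oscillators is $\hH=\sum_{j=1}^N\hbar\omega_j(\hat n_j+1/2)$ with $\omega_j>0$.
We denote the ground-state energy by $E_0$ and the excitation energies, repeated according to multiplicity, by $0=\epsilon_0\le\epsilon_1\le\cdots$.
The Boltzmann-Gibbs heat capacity is
\begin{align}
 C_1(T)=\sum_{j=1}^N\chi\left(\frac{\hbar\omega_j}{T}\right),\qquad
 \chi(b)=\frac{(b/2)^2}{\sinh^2(b/2)}=\prod_{n=1}^\infty\left(1+\frac{b^2}{4\pi^2n^2}\right)^{-2}.
 \label{eq:chi}
\end{align}
The product shows that $\chi$ is strictly decreasing and log-convex, hence strictly convex, as a function of $b^2$.
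In particular $1-b^2/12<\chi(b)<1$ for $b>0$.

\subsection{Parametrization of the self-consistent equation}
\label{sec:param}

We begin with $q>1$ and put $s=1/(q-1)$.
Here and in Secs.~\ref{sec:average} and \ref{sec:shape}, we assume only that the levels are not all equal and that $\sum_n(1+\epsilon_n)^{-s}<\infty$.
For the oscillators the latter condition is $N<s$.
With $z(t)=\sum_ne^{-t\epsilon_n}$, we define for $r\ge s$ and $\alpha>0$
\begin{align}
 F_r(\alpha)=\Gamma(r)\sum_n(\alpha+\epsilon_n)^{-r}=\int_0^\infty t^{r-1}z(t)e^{-\alpha t}dt,\qquad
 T_r(\alpha)=\frac{F_r(\alpha)}{F_{r+1}(\alpha)} .
\end{align}
The integral is the usual representation of a power law as a superposition of Boltzmann factors \cite{TsallisBook,BeckCohen}.
The bracket in Eq.~\eqref{eq:rho} equals $(\alpha+\epsilon_n)/(sT)$ with $\alpha=sT-U+E_0$.
The self-consistent equation therefore takes the form used in Refs.~\cite{Ishihara2021,Ishihara2025}:
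\begin{align}
 T=T_s(\alpha),\qquad U=E_0+sT-\alpha,\qquad Z=(sT)^sF_s(\alpha)/\Gamma(s).
 \label{eq:param}
\end{align}
Since $F_r'=-F_{r+1}$, we have
\begin{align}
 T_r'=\frac{T_r}{T_{r+1}}-1>0,\qquad C_q=s-\frac1{T_s'},\qquad dS_q^{(R)}=\frac{dU}{T},
 \label{eq:Tprime}
\end{align}
where the sign follows from the Cauchy-Schwarz inequality.
As $\alpha\to0$ the ground states dominate the sums, so that $T_s\to0$, $T_s'\to1/s$, and $C_q\to0$.
Moreover $T_s\ge\alpha/s$.
Each $T>0$ thus corresponds to exactly one $\alpha$, and $C_q$ is real analytic in $T$.

For the oscillators with $0<q<1$, we put $m=1/(1-q)$ and
\begin{align}
 R(\alpha)=\sum_n[\alpha-\epsilon_n]_+^m .
\end{align}
The bracket in Eq.~\eqref{eq:rho} is now $(\alpha-\epsilon_n)/(mT)$ with $\alpha=mT+U-E_0>0$, and the escort weights are proportional to $[\alpha-\epsilon_n]_+^{m-1}$.
The self-consistent equation becomes
\begin{align}
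 T=T(\alpha):=\frac{R(\alpha)}{R'(\alpha)},\qquad U=E_0+\alpha-mT,\qquad Z=\frac{R(\alpha)}{(mT)^m},
 \label{eq:param2}
\end{align}
and $dS_q^{(R)}=dU/T$ holds again.
The function $T(\alpha)$ is continuous and equals $\alpha/m$ for small $\alpha$.
It is unbounded, because otherwise $R$ would grow exponentially, whereas $R=O(\alpha^{m+N})$.
A solution therefore exists at every temperature.
It is unique at every temperature if and only if $T(\alpha)$ is strictly increasing.

\subsection{Heat capacity, energy, and entropies for $q>1$}

\subsubsection{The heat capacity as an average}
\label{sec:average}

Let $\av{\cdot}$ be the average with respect to the probability measure
\begin{align}
 P(dt)=t^sz(t)e^{-\alpha t}dt/F_{s+1}(\alpha).
\end{align}
Let $u(t)=-z'(t)/z(t)=U_1(1/t)-E_0$, so that $u'(t)=-C_1(1/t)/t^2<0$.
Termwise integration gives
\begin{align}
 T=\av{1/t},\qquad U-E_0=\av{u}.
 \label{eq:mixture}
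\end{align}
For each of the monotone functions $\psi=1/t$, $u$, and $t$, Tonelli's theorem gives
\begin{subequations}
\label{eq:cov}
\begin{align}
 -\frac{d\av{\psi}}{d\alpha}&=\iint_{t_1<t_2}(t_2-t_1)(\psi(t_2)-\psi(t_1))P(dt_1)P(dt_2)=\int_0^\infty K(y)\psi'(y)dy,\\
 K(y)&=\iint_{t_1<y<t_2}(t_2-t_1)P(dt_1)P(dt_2)>0 .
\end{align}
\end{subequations}
Dividing the case $\psi=u$ by the case $\psi=1/t$, we obtain
\begin{align}
 C_q(T)=\int_0^\infty C_1(1/y)\,p(y)\,dy,\qquad p(y)=\frac{K(y)}{y^2T_s'},\qquad\int_0^\infty p(y)\,dy=1 .
 \label{eq:average}
\end{align}
The case $\psi=t$, with $\av{t}=1/T_{s+1}$, gives the second moment of the weight:
\begin{align}
 \int_0^\infty y^2p(y)\,dy=\frac{T_{s+1}'}{T_{s+1}^2T_s'} .
 \label{eq:second}
\end{align}

\subsubsection{Shape of the heat capacity}
\label{sec:shape}

We next compare the oscillations of $C_q$ and $C_1$.
Let $\nu[f]$ be the number of sign changes of $f$ on $(0,\infty)$, with zeros ignored.
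The idea comes from the variation diminishing property of totally positive kernels \cite{Karlin} and its use for the shape of curves \cite{Goodman}.
Related monotonicity and unimodality rules for a ratio of two integral transforms are given in Refs.~\cite{YangTian,Karp}.
Here $C_q$ is a quotient of the derivatives of two such ratios, and we give a direct proof.

We start from $w_0(t)=t^sz(t)$, $\tau_0(t)=1/t$, and $u_0=u$, and define
\begin{align}
 w_{n+1}(x)=\int_0^xw_n\,dt,\qquad
 \tau_{n+1}(x)=\frac{\int_0^xw_n\tau_n\,dt}{w_{n+1}(x)},\qquad
 u_{n+1}(x)=\frac{\int_0^xw_nu_n\,dt}{w_{n+1}(x)} .
\end{align}
These are running averages in the sense of Appendix~\ref{app:average}.
The integrals converge at zero because the averages in Eq.~\eqref{eq:mixture} are finite.
By Eq.~\eqref{eq:A1} and induction, $\tau_n'$ and $u_n'$ are negative, and the slopes $C^{[n]}=u_n'/\tau_n'$ satisfy
\begin{align}
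 C^{[n+1]}(x)=\frac{\int_0^x(-w_{n+1}\tau_n')\,C^{[n]}\,dt}{\int_0^x(-w_{n+1}\tau_n')\,dt},\qquad C^{[0]}(t)=C_1(1/t).
\end{align}
Each slope is thus a running average of the preceding one with a positive weight.
By Eq.~\eqref{eq:A2}, neither $\nu[C^{[n]}-\gamma]$, for any real $\gamma$, nor $\nu[dC^{[n]}/dx]$ increases with $n$.

The formula for repeated integration gives
\begin{align}
 \tau_{n+1}(n/\alpha)=\frac{\int_0^\infty[1-\alpha t/n]_+^n\,w_0\tau_0\,dt}{\int_0^\infty[1-\alpha t/n]_+^n\,w_0\,dt},
\end{align}
and the same formula holds for $u_{n+1}$.
For $n\ge2$, both $[1-\alpha t/n]_+^n$ and $[1-\alpha t/n]_+^{n-1}$ are at most $e^{-\alpha t/2}$.
By dominated convergence, $\tau_{n+1}(n/\alpha)\to T$ and $u_{n+1}(n/\alpha)\to U-E_0$, together with their first derivatives in $\alpha$.
Hence $C^{[n+1]}(n/\alpha)\to C_q(T_s(\alpha))$ for every $\alpha$.

Any finite number of sign changes of $C_q-\gamma$ is expressed by finitely many strict inequalities for values of $C_q$.
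The same is true of the sign changes of $dC_q/dT$, which are expressed by increments of alternating sign over successive intervals.
These inequalities are inherited by the approximants for large $n$.
Monotone changes of variable do not alter the counts.
We conclude that, \emph{for every spectrum admitted in Sec.~\ref{sec:param} and every real $\gamma$,}
\begin{align}
 \nu[C_q-\gamma]\le\nu[C_1-\gamma],\qquad
 \nu\left[\frac{dC_q}{dT}\right]\le\nu\left[\frac{dC_1}{dT}\right].
 \label{eq:shape}
\end{align}
Both heat capacities are positive and vanish at $T=0$.
It follows that $C_q$ has at most as many peaks as $C_1$.

The largest value of the heat capacity is also ordered in $q$.
Let $1<\tilde q<q$, $\tilde s=1/(\tilde q-1)$, and $\gamma=\sup_TC_{\tilde q}\le\tilde s$.
We put $\psi=\gamma/t-u$ and display the parameters of the average as subscripts.
By Eq.~\eqref{eq:mixture}, $\av{\psi}_{\tilde s,\alpha}$ is nondecreasing in $\alpha$.
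The identity $\int_0^\infty x^{\tilde s-s-1}e^{-xt}dx=\Gamma(\tilde s-s)t^{s-\tilde s}$ gives
\begin{align}
 \av{\psi}_{s,\alpha}=\int_0^\infty\av{\psi}_{\tilde s,\alpha+x}\,Q_\alpha(dx),\qquad
 Q_\alpha(dx)\propto x^{\tilde s-s-1}F_{\tilde s+1}(\alpha+x)\,dx,
\end{align}
where $Q_\alpha$ is a probability measure.
Since $F_{\tilde s+1}$ is log-convex, the density ratio $dQ_{\alpha_2}/dQ_{\alpha_1}$ increases with $x$ when $\alpha_2>\alpha_1$.
Raising $\alpha$ therefore raises both the integrand and the $Q_\alpha$-average of any nondecreasing function.
Thus $\av{\psi}_{s,\alpha}=\gamma T-U+E_0$ is nondecreasing, which means $C_q\le\gamma$.
The case $\tilde q=1$ follows from Eq.~\eqref{eq:average}, and we have
\begin{align}
 \sup_TC_q(T)\le\sup_TC_{\tilde q}(T),\qquad 1\le\tilde q<q .
 \label{eq:height}
\end{align}

\subsubsection{Bounds on the heat capacity}

We return to the oscillators, with $N<s$, and define
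\begin{align}
 a=s-N,\qquad\theta=\sqrt{\frac a{a+1}}=\sqrt{\frac{1-N(q-1)}{q-N(q-1)}},\qquad
 \Lambda=\frac1{12}\sum_{j=1}^N(\hbar\omega_j)^2 .
\end{align}
Equation \eqref{eq:average} gives $0<C_q<N$.
For $N=1$ this is equivalent to known Tur\'an-type inequalities for the Hurwitz zeta function \cite{Yang}.
Since $C_1$ is increasing, Eq.~\eqref{eq:shape} shows that $C_q$ is monotone.
It is also analytic, positive, and zero in the limit $T\to0$.
Hence \emph{$C_q$ is strictly increasing in $T$ for all frequencies.}

This monotonicity controls the width of the weight $p$.
By Eq.~\eqref{eq:Tprime} it implies
\begin{align}
 0\le T_s''=\frac{T_s'-(1+T_s')T_{s+1}'}{T_{s+1}} .
\end{align}
We insert this inequality into Eq.~\eqref{eq:second}, and use $T_{s+1}=T/(1+T_s')$ and $T_s'=1/(s-C_q)<1/a$:
\begin{align}
 \int_0^\infty y^2p(y)\,dy\le\frac{1}{T_{s+1}^2(1+T_s')}=\frac{1+T_s'}{T^2}<\frac1{(\theta T)^2}.
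\end{align}
The function $C_1(1/y)$ is convex and strictly decreasing in $y^2$.
Jensen's inequality in Eq.~\eqref{eq:average} then gives, \emph{for all $T>0$, all frequencies, and all $N<1/(q-1)$,}
\begin{align}
 N-\frac{\Lambda}{\theta^2T^2}<C_1(\theta T)<C_q(T)<N .
 \label{eq:Cbound}
\end{align}

\subsubsection{Bounds on the energy and the entropies}

To integrate Eq.~\eqref{eq:Cbound}, we need the constants at $T=\infty$.
The function $t^Nz(t)e^{-E_0t}\prod_j\hbar\omega_j$ is bounded and equals $1-\Lambda t^2/2+O(t^4)$.
For $x=\alpha-E_0\to\infty$ we therefore have
\begin{align}
 F_r=\frac{\Gamma(r-N)}{x^{r-N}\prod_j\hbar\omega_j}\left[1-\frac{\Lambda(r-N)(r-N+1)}{2x^2}+O(x^{-4})\right].
\end{align}
This gives $aT=x+(a+1)\Lambda/x+O(x^{-3})$.
Since $U=NT+aT-x$, Eq.~\eqref{eq:param} yields
\begin{align}
 U=NT+\frac{\Lambda}{\theta^2T}+O(T^{-3}),\qquad
 S_q^{(R)}=S_{\mathrm{cl}}(T)+O(T^{-2}),
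 \label{eq:highT}
\end{align}
where
\begin{align}
 S_{\mathrm{cl}}(T)=\sum_{j=1}^N\ln\frac{T}{\hbar\omega_j}+\ln\frac{s^s\,\Gamma(a)}{a^a\,\Gamma(s)} .
\end{align}
It follows that $U-NT=\int_T^\infty(N-C_q)\,d\tilde T$ and $S_q^{(R)}-S_{\mathrm{cl}}=\int_T^\infty(N-C_q)\,d\tilde T/\tilde T$.
The first identity also holds for $U_1$ and $C_1$.
From Eq.~\eqref{eq:Cbound} we obtain, \emph{at every temperature,}
\begin{subequations}
\label{eq:USbound}
\begin{align}
 &NT<U<\frac{U_1(\theta T)}{\theta}<NT+\frac{\Lambda}{\theta^2T},\\
 &S_{\mathrm{cl}}<S_q^{(R)}<S_{\mathrm{cl}}+\frac{\Lambda}{2\theta^2T^2}.
\end{align}
\end{subequations}
The Tsallis entropy $S_q^{(T)}=s(1-e^{-S_q^{(R)}/s})$ is increasing in $S_q^{(R)}$, so the last bounds carry over to it.

The factor $\theta$ is optimal for every set of frequencies.
If $C_q(T)\ge C_1(\tilde\theta T)$ held for all large $T$ with $\tilde\theta>\theta$, integration would give $U-NT\le\Lambda/(\tilde\theta^2T)$, in contradiction with Eq.~\eqref{eq:highT}.

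These bounds confirm the leading terms found in Ref.~\cite{Ishihara2021}.
They also show that the constant $E_0$ in the approximation $U\approx NT+E_0$ of that preprint is cancelled by the neglected terms.
With the conventional expectation value and $q<1$, the self-consistent equation is Eq.~\eqref{eq:param} with $s=q/(1-q)$ \cite{Ishihara2025}.
The above results for the heat capacity and the energy, expressed in $s$, hold in that case as well.

\subsection{Critical number of oscillators for $q<1$}

We now determine when the function $T(\alpha)$ of Eq.~\eqref{eq:param2} is increasing.
We put
\begin{align}
 k=m+1,\qquad B=(4\pi^2k)^{1/3},\qquad N_*=\frac{e^{3B/2}}{8\pi^2},
 \label{eq:defB}
\end{align}
and fix $0<\delta<1$.
In this subsection and in Appendix~\ref{app:fourier}, the symbols $o$ and $O$ refer to $q\to1$, that is, $k\to\infty$.
They are uniform in $N$, the frequencies, and the other variables in the stated ranges.

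\subsubsection{Fourier representation}

We use exponential tilting and Fourier inversion, as in the saddle-point method of statistics \cite{Daniels}.
For an auxiliary $\beta>0$, let $b_j=\beta\hbar\omega_j$ and $X=G+\sum_jb_jn_j$.
Here $G,n_1,\dots,n_N$ are independent, $G$ has the density $x^me^{-x}/\Gamma(k)$ on $x>0$, and $n_j=n\ge0$ with probability $(1-e^{-b_j})e^{-nb_j}$.
The density $f(x)$ of $X$ is proportional to $e^{-x}R(x/\beta)$.
Hence
\begin{align}
 \frac1{T(\alpha)}=\beta\left[1+(\ln f)'(\beta\alpha)\right],\qquad
 T'(\alpha)=-\beta^2T^2\,(\ln f)''(\beta\alpha).
 \label{eq:sign}
\end{align}
The mean, the variance, and the characteristic function of $X$ are
\begin{subequations}
\begin{align}
 &\mu=k+\sum_j\frac{b_j}{e^{b_j}-1},\qquad\sigma^2=k+V,\qquad V=\sum_j\chi(b_j),\\
 &\phi(\xi)=(1-i\xi)^{-k}\prod_j\frac{1-e^{-b_j}}{1-e^{-b_j(1-i\xi)}} .
\end{align}
\end{subequations}
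For $k>3$ and $r=0,1,2$ we have
\begin{align}
 2\pi f^{(r)}(x)=\int_{-\infty}^\infty(-i\xi)^r\phi(\xi)e^{-i\xi x}d\xi .
 \label{eq:inversion}
\end{align}
The peak of $\phi$ at $\xi=0$ makes a negative contribution to $f''$ near the mean.
The discreteness of the levels can produce further peaks at $\xi=\pm2\pi/b_j$, and we have to compare the two contributions.

For the central peak, we assume
\begin{align}
 \sum_{j:\,b_j>2B}(2+b_j)\chi(b_j)\le1 .
 \label{eq:frozen}
\end{align}
This holds for large $k$ whenever $N\le N_*$, because each term is $O(B^3e^{-2B})$.
It holds for any $N$ if all $b_j$ equal $B$.
Expanding the logarithms of the factors of $\phi$ in powers of $e^{-b_j(1-i\xi)}$ shows that $|(\ln\phi)'''|$ is largest at $\xi=0$.
Using $b\coth(b/2)\le2+b$, we find
\begin{align}
 |(\ln\phi)'''|\le2k+\sum_jb_j\coth(b_j/2)\chi(b_j)\le(2+2B)\sigma^2+1 .
\end{align}
This is $o(\sigma^3)$, because $B/\sigma=O(k^{-1/6})$.
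Taylor's theorem then gives, for fixed $A$,
\begin{align}
 \phi(v/\sigma)e^{-ivx/\sigma}=e^{-v^2/2}+o(1),\qquad|v|\le A,\quad|x-\mu|\le B .
 \label{eq:gauss}
\end{align}

For the remaining range of $\xi$, we define $d_b(\xi)=(2/b)|\sin(b\xi/2)|$.
The factor of $\phi$ belonging to $b_j=b$ has modulus $(1+\chi(b)d_b^2)^{-1/2}$.
Since $\chi(b)<1$, Bernoulli's inequality bounds it by $(1+d_b^2)^{-\chi(b)/2}$.
The inequality of weighted arithmetic and geometric means now separates the frequencies:
\begin{subequations}
\label{eq:amgm}
\begin{align}
 &|\phi(\xi)|\le(1+\xi^2)^{-k/2}\prod_j(1+d_{b_j}(\xi)^2)^{-\chi(b_j)/2}\le\sum_j\frac{\chi(b_j)}{V}h_{b_j}(\xi),\\
 &h_b(\xi)=(1+\xi^2)^{-k/2}(1+d_b(\xi)^2)^{-V/2}.
\end{align}
\end{subequations}
For $|\xi|\le\pi/b$ we have $d_b(\xi)\ge2|\xi|/\pi$, and hence
\begin{align}
 h_b(\xi)\le g(\xi):=(1+4\xi^2/\pi^2)^{-\sigma^2/4}.
 \label{eq:g}
\end{align}
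For $\sigma^2\ge8$ we have $g(v/\sigma)\le(1+v^2/(2\pi^2))^{-2}$, so that
\begin{align}
 \sigma^{r+1}\int_{|\xi|>A/\sigma}|\xi|^rg(\xi)\,d\xi=O(1/A),\qquad r=0,1,2,\quad A\ge1 .
 \label{eq:tail}
\end{align}
The range $|\xi|>\pi/b$ is estimated in Appendix~\ref{app:fourier}.

\subsubsection{Uniqueness below the critical number}

Let $N\le(1-\delta)N_*$, and let the frequencies and $\alpha>0$ be arbitrary.
The ratio $\mu/\beta$ decreases from $\infty$ to $0$ as $\beta$ increases, so we can choose $\beta$ with $\mu=\beta\alpha$.
We estimate
\begin{align}
 D=\sigma^3\int_{|\xi|>A/\sigma}\xi^2|\phi(\xi)|\,d\xi .
\end{align}

Suppose first that $V\le k^3$.
For $|\xi|\le\pi/(2B)$, we keep only the factors with $b_j\le2B$ in the product of Eq.~\eqref{eq:amgm}.
With Eq.~\eqref{eq:frozen}, this gives $|\phi|\le(1+4\xi^2/\pi^2)^{-(\sigma^2-1)/2}\le g$.
The range $|\xi|>\pi/(2B)$ contributes at most
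\begin{align}
 \pi\sigma^3\left(1+\frac{\pi^2}{4B^2}\right)^{2-k/2}=O(k^{9/2})\,e^{-B/32+o(B)}=o(1).
\end{align}
Thus $D\le O(1/A)+o(1)$.

Suppose next that $V>k^3$, so that $\sigma^3/V=(1+o(1))\sqrt V$.
We apply Eqs.~\eqref{eq:g}, \eqref{eq:tail}, and \eqref{eq:B} to each term of the sum in Eq.~\eqref{eq:amgm}, and obtain
\begin{align}
 D\le O(1/A)+\left(\sqrt{2\pi}+o(1)\right)\frac{N}{N_*}.
\end{align}

In both cases, Eqs.~\eqref{eq:inversion} and \eqref{eq:gauss} give
\begin{align}
 -2\pi\sigma^3f''(\mu)\ge\int_{-A}^Av^2e^{-v^2/2}dv-(1-\delta)\sqrt{2\pi}-O(1/A)-o(1).
\end{align}
The integral tends to $\sqrt{2\pi}$ as $A\to\infty$.
The right-hand side is therefore positive if we first take $A$ large and then $k$ large, both depending only on $\delta$.
Then $(\ln f)''(\mu)<0$, and Eq.~\eqref{eq:sign} gives $T'(\alpha)>0$.
Since $\alpha$ was arbitrary, the solution is unique at every temperature.
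The heat capacity $C_q=1/T'-m$ is finite.
It is nonnegative, because the Cauchy-Schwarz inequality $mRR''\ge(m-1)R'^2$ gives $T'\le1/m$.

\subsubsection{Multiple solutions above the critical number}

Let $N\ge(1+\delta)N_*$, and let all frequencies equal $\omega$.
We choose $\beta=B/(\hbar\omega)$, so that $V=N\chi(B)>k^3$ for large $k$, and $|\phi|\le h_B$.
We put $\xi_1=2\pi/B$ and $\lambda=|1-i\xi_1|^{-k}=(1+o(1))e^{-B/2}$.
Then
\begin{align}
 2\xi_1^2\lambda=\frac{1+o(1)}{N_*\chi(B)}=(1+o(1))\frac{N}{N_*\sigma^2}.
 \label{eq:balance}
\end{align}
We choose $x$ with $|x-\mu|\le B$ such that $(1-i\xi_1)^{-k}e^{-i\xi_1x}=-\lambda$.
This $x$ is positive because $\mu>k>B$.

Since $\sigma/k\to\infty$, Eqs.~\eqref{eq:gauss} and \eqref{eq:tail} give, for $1/k\le\xi_0\le\pi/B$,
\begin{align}
 \frac{\sigma^{r+1}}{\sqrt{2\pi}}\int_{|\xi|\le\xi_0}(-i\xi)^r\phi(\xi)e^{-i\xi x}d\xi\longrightarrow1,\ 0,\ -1\qquad\text{for }r=0,\ 1,\ 2 .
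 \label{eq:central}
\end{align}
The integral of $|\phi|$ over this range is $O(1/\sigma)$.

The oscillator factors of $\phi$ have period $\xi_1$.
For $|\eta|\le1/k$, the logarithmic derivative of $(1-i\xi_1-i\eta)^{-k}(1-i\eta)^k$ is $O(k\xi_1)$.
In this window we therefore have
\begin{align}
 \phi(\xi_1+\eta)e^{-i(\xi_1+\eta)x}=-\lambda(1+o(1))\,\phi(\eta)e^{-i\eta x}.
\end{align}
The window at $-\xi_1$ gives the complex conjugate.
By Eq.~\eqref{eq:central} with $r=0$, the two windows contribute $(2+o(1))\xi_1^2\lambda\sqrt{2\pi}/\sigma$ to Eq.~\eqref{eq:inversion} for $r=2$, and $O(\xi_1^r\lambda/\sigma)$ for $r=0,1$.
On the rest of $|\xi|>\pi/B$ we have $|\xi|^r\le4\xi_1^{r-2}\xi^2$.
By Eqs.~\eqref{eq:B2} and \eqref{eq:balance}, that part contributes $o(\xi_1^r\lambda/\sigma)$.
Adding the central range $|\xi|\le\pi/B$, we find
\begin{subequations}
\begin{align}
 \sqrt{2\pi}\,\sigma f(x)&=1+o(1),\\
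 \sqrt{2\pi}\,\sigma f'(x)&=o(1/\sigma)+O(\xi_1\lambda),\\
 \sqrt{2\pi}\,\sigma f''(x)&=(2+o(1))\xi_1^2\lambda-(1+o(1))/\sigma^2 .
\end{align}
\end{subequations}
With Eq.~\eqref{eq:balance} and $\lambda\to0$, these relations give
\begin{align}
 \sigma^2(\ln f)''(x)=(1+o(1))\frac N{N_*}-1+o(1)>0 .
\end{align}

By Eq.~\eqref{eq:sign}, the point $\alpha_0=x/\beta$ has $T'(\alpha_0)<0$ and $T(\alpha_0)=(1+o(1))\hbar\omega/B$.
The heat capacity $1/T'-m$ is negative there.
Because $T(\alpha)$ starts from zero and is unbounded, every value sufficiently near $T(\alpha_0)$ is taken at least three times.

We have proved the following result.
\emph{For every $0<\delta<1$ there is $q_\delta<1$ such that, for $q_\delta<q<1$:}
\begin{itemize}
\item \emph{If $N\le(1-\delta)N_*$, the self-consistent equation has exactly one solution for all frequencies and all $T>0$, and $0\le C_q<\infty$.}
\item \emph{If $N\ge(1+\delta)N_*$, the equation for $N$ identical oscillators has at least three solutions on an interval of temperatures, and one branch has negative heat capacity.}
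\end{itemize}
Let $N_c(q)$ be the smallest $N$ for which uniqueness fails for some frequencies and some temperature.
Since $3B/2=(27\pi^2m/2)^{1/3}+o(1)$, we obtain
\begin{align}
 N_c(q)=\frac{1+o(1)}{8\pi^2}\exp\left[\left(\frac{27\pi^2}{2(1-q)}\right)^{1/3}\right],\qquad q\uparrow1 .
 \label{eq:Nc}
\end{align}

\section{Conclusions}
\label{sec:conclusion}

We treated $N$ independent quantum oscillators with arbitrary frequencies in the Tsallis statistics with escort average, without the high-temperature approximation.

For $q>1$, the heat capacity of any admissible discrete spectrum is an average of the Boltzmann-Gibbs heat capacity.
The averaging cannot increase the number of peaks or of level crossings, and the supremum of the heat capacity does not increase with $q$.
For the oscillators, the heat capacity rises strictly from $0$ to $N$ in the whole range $N<1/(q-1)$.
The Boltzmann-Gibbs shape seen numerically for equal frequencies \cite{Ishihara2024,Ishihara2025} is therefore general.
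The monotonicity also gave the optimal bound $C_q(T)>C_1(\theta T)$, and with it explicit remainders for the high-temperature energy and entropies of Ref.~\cite{Ishihara2021}.

For $q<1$, the counterpart of the restriction $N<1/(q-1)$ comes from uniqueness.
The critical number is given by Eq.~\eqref{eq:Nc}, including the prefactor, and equal frequencies are asymptotically the worst case.
Multiple solutions thus occur arbitrarily close to $q=1$ when there are enough oscillators.
Since $dS_q^{(R)}=dU/T$, the R\'enyi entropy is then not a concave function of the energy.
Near the critical number we located this behavior at $T\approx3\hbar\omega/(2\ln N)$, which a high-temperature approximation does not reach.

Equation \eqref{eq:Nc} is asymptotic, and the exact value of $N_c$ at a given $q$ was not determined.
Equations \eqref{eq:shape} and \eqref{eq:height} do not use the form of the spectrum, and they can be applied directly to interacting systems.

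\appendix

\section{Sign changes of a running average}
\label{app:average}

Let $w$ and $\psi$ be smooth positive functions on $(0,\infty)$, with $w$ and $w\psi$ integrable at zero.
The running average of $\psi$ with weight $w$ is
\begin{align}
 \bar\psi(x)=\frac1{W(x)}\int_0^xw\psi\,dt,\qquad W(x)=\int_0^xw\,dt .
\end{align}
If $\psi$ is monotone near zero, Fubini's theorem gives
\begin{align}
 \bar\psi'(x)=\frac{w(x)}{W(x)^2}\int_0^xw(t)\left(\psi(x)-\psi(t)\right)dt=\frac{w(x)}{W(x)^2}\int_0^xW\psi'\,dt ,
 \label{eq:A1}
\end{align}
and the last integral converges absolutely.

An integral $\int_0^xv\,dt$ has at most as many sign changes as $v$.
Indeed, if it has alternating signs at $x_1<\dots<x_n$, so do its increments over $(0,x_1),(x_1,x_2),\dots,(x_{n-1},x_n)$.
We apply this fact to $v=w(\psi-\gamma)$ and to $v=W\psi'$, and obtain
\begin{align}
 \nu[\bar\psi-\gamma]\le\nu[\psi-\gamma],\qquad\nu[\bar\psi']\le\nu[\psi'] .
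 \label{eq:A2}
\end{align}
For the second inequality we may assume that $\nu[\psi']$ is finite.
Then $\psi$ is monotone near zero, and Eq.~\eqref{eq:A1} applies.

\section{Estimate of the Fourier integral away from the origin}
\label{app:fourier}

We use the notation of Eqs.~\eqref{eq:defB} and \eqref{eq:amgm}.
Let $I_b$ be the union of the two windows $|\xi\mp2\pi/b|\le\min(1/k,\pi/b)$, and let $J_b$ be the rest of $|\xi|>\pi/b$.
We show that, uniformly in $b>0$ and $V\ge k^3$,
\begin{subequations}
\label{eq:B}
\begin{align}
 \chi(b)\sqrt V\int_{I_b}\xi^2h_b\,d\xi&\le\frac{\sqrt{2\pi}+o(1)}{N_*},\label{eq:B1}\\
 \chi(b)\sqrt V\int_{J_b}\xi^2h_b\,d\xi&=\frac{o(1)}{N_*}.\label{eq:B2}
\end{align}
\end{subequations}

We divide the range into the cells $\xi=2\pi l/b+\eta$ with integer $l\ne0$ and $|\eta|\le\pi/b$.
In each cell $d_b(\xi)=d_b(\eta)\ge2|\eta|/\pi$.
We use the elementary bounds
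\begin{align}
 \sqrt V\int_{-\infty}^\infty\left(1+\frac{4\eta^2}{\pi^2}\right)^{-V/4}d\eta=O(1),\qquad
 \Psi(\xi):=\xi^2(1+\xi^2)^{-k/2}\le(1+\xi^2)^{1-k/2}.
 \label{eq:B3}
\end{align}
Any part of one cell thus contributes $O(\chi(b)\sup\Psi)$ to the left-hand sides of Eq.~\eqref{eq:B}, where the supremum is taken over that part.

We first treat the windows.
For $b>2B$ we have $\chi(b)=O(B^2e^{-2B})$.
For $b<B/2$ we have $|\xi|\ge4\pi/B-1/k$, and so $\Psi\le e^{-2B+o(B)}$.
Both cases give $o(1/N_*)$.
For $B/2\le b\le2B$ and $\xi\in I_b$, the relation $4\pi^2k=B^3$ gives
\begin{align}
 \chi(b)=(1+o(1))b^2e^{-b},\quad
 \Psi(\xi)=(1+o(1))\frac{4\pi^2}{b^2}e^{-B^3/(2b^2)},\quad
 \ln(1+d_b^2)=(1+o(1))\eta^2 .
\end{align}
After the Gaussian integration over $\eta$, the two windows contribute at most
\begin{align}
 (1+o(1))\sqrt{2\pi}\cdot8\pi^2\exp\left(-b-\frac{B^3}{2b^2}\right).
\end{align}
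The minimum of $b+B^3/(2b^2)$ is $3B/2$, attained at $b=B$.
This proves Eq.~\eqref{eq:B1}.

We next treat $J_b$.
In the cells $l=\pm1$ outside the windows we have $|\eta|>1/k$.
Since $V\ge k^3$, this gives $(1+4\eta^2/\pi^2)^{-V/4}\le e^{-k/20}$ for large $k$.
With Eq.~\eqref{eq:B3}, these parts contribute $O(e^{-k/20})=o(1/N_*)$.

In the cells $|l|\ge2$ we have $|\xi|\ge(2|l|-1)\pi/b$.
Using $\sum_{n\ge1}(1+n^2\pi^2/b^2)^{-1}\le b/2$, we bound their total contribution by a constant times
\begin{align}
 b\,\chi(b)\left(1+\frac{9\pi^2}{b^2}\right)^{2-k/2}.
\end{align}
This quantity is $O(B^3e^{-2B})$ for $b>2B$, and it is at most $e^{-9B/2+o(B)}$ for $b<B/2$.
For $B/2\le b\le2B$, its logarithm is
\begin{align}
 -b-\frac{9B^3}{8b^2}+O(\ln B)\le-\frac{3B}2-\frac{5B}{32}+O(\ln B).
\end{align}
It is $o(1/N_*)$ in all three cases, which proves Eq.~\eqref{eq:B2}.

\end{document}
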